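\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\ad}{ad}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}

\title[Rings of deviation one and two]{Koszul cycles and Poincar\'e series of rings of deviation one and two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Over an arbitrary field we exhibit an Artinian ring, defined by one quadric and five cubics in four variables, whose Poincar\'e series is transcendental, and we compute this series. Thus rationality fails for Cohen--Macaulay rings of deviation two, and the theorem of Kustin and Palmer Slattery on perfect ideals of height four with five generators does not extend to six generators. In deviation one we prove that all modules have rational Poincar\'e series when the socle degree is small. In characteristic zero this covers $n+1$ general forms of any one degree in $n$ variables. Both results are obtained from explicit cycles in the Tate complex.
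\end{abstract}

\maketitle

\section*{Introduction}

Let $S=K[x_1,\ldots,x_n]$ be a polynomial ring over a field $K$ with graded maximal ideal $\nn$, let $I\subset\nn^2$ be a graded ideal, and put $R=S/I$. For a finitely generated $R$-module $M$ we write $P^R_M(t)=\sum_i\dim_K\Tor^R_i(K,M)t^i$. Serre and Kaplansky asked whether $P^R_K(t)$ is always rational, and Anick \cite{An} showed that it is not. The ring $R$ is called \emph{good} if the series $P^R_M(t)$ are all rational with a common denominator. Complete intersections are good, by Tate \cite{Ta} and Gulliksen \cite{Gu}. One may therefore ask how many additional relations it takes to destroy rationality. The measure for this is the \emph{deviation} of $R$, the number of minimal generators of $I$ minus its height. Rings of deviation one are called almost complete intersections.

The results on $P^R_K(t)$ in small deviation have so far been positive. All rings of codepth at most three are good \cite{AKM}. Kustin and Palmer Slattery \cite{KP} proved that Cohen--Macaulay almost complete intersections of codimension four are good if $2$ is a unit. Under restrictions on the characteristic, Kustin proved rationality for the Huneke--Ulrich rings of deviation one \cite{Ku1} and two \cite{Ku2}. Recently it was established for $n+1$ general quadrics in $n$ variables \cite{Di}. On the negative side, Roos \cite{Ro2} found an irrational series in embedding dimension four. We know of no earlier irrational example of deviation two.

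Our main result, Theorem~\ref{main}, says that over every field the Artinian ring defined by
\[
x_1x_4-x_2x_3,\quad x_1^3,\quad x_2^2(x_1+x_2),\quad x_3^2(x_3+x_4),\quad x_4^3,\quad x_1^2(x_1+x_2)+x_4^2(x_3+x_4)
\]
has a transcendental Poincar\'e series. So the rationality question has a negative answer in deviation two. If $2\neq0$ in $K$, then by the results quoted above the example is as small as possible: an Artinian ring with irrational series needs four variables, and in four variables it needs six relations.

The method comes from the paper \cite{HM} of Herzog and Ahangari Maleki. They replace partial derivatives by operators $d^r$ that depend on an order of the variables, and obtain Koszul cycles whose coefficients lie in a controlled ideal. If this ideal has square zero in $R$, then $R$ is Golod; see also \cite{RS}. In Section~1 we extend these operators to the Tate complex, where the freedom to order the variables gives a bound for the coefficients of cycles (Theorem~\ref{cycles}). In Section~2 we deduce a rationality criterion. We then treat the first case in which the products of the cycles do not all vanish (Theorem~\ref{formula}), using an argument that goes back to L\"ofwall \cite{Lo}.

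Section~3 contains the applications. In the example the products are the $2$-minors of a $2\times5$ matrix of binary cubics. The matrix is chosen so that the relations among its minors produce the Lie algebra of Anick and L\"ofwall--Roos \cite{An,LR}, in the form listed as Case 12 in \cite[Section~4]{Ro1}. The idea of placing such an algebra in Koszul homology, and not in the ring itself, is due to Roos \cite{Ro2}. The criterion shows that an Artinian almost complete intersection of small socle degree is good (Theorem~\ref{aci}). This extends the rationality theorem of \cite{Di} from quadrics to general forms of any degree. We do not decide whether \emph{every} almost complete intersection has a rational Poincar\'e series. Remark~\ref{why} explains why our construction cannot give a counterexample there.

\section{Cycles in the Tate complex}

Let $\Omega$ be the Koszul complex of $S$ on $x_1,\ldots,x_n$, with exterior generators $dx_r$ and $\partial(dx_r)=x_r$. For $f\in\nn$ put, as in \cite{HM},
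\[
d^r(f)=\frac{f(0,\ldots,0,x_r,\ldots,x_n)-f(0,\ldots,0,x_{r+1},\ldots,x_n)}{x_r},
\qquad z(f)=\sum_{r=1}^nd^r(f)\,dx_r.
\]
Then $\partial z(f)=f$, so that $z(f)$ is a cycle of $\Omega\otimes R$ when $f\in I$.

Let $\mm$ be the graded maximal ideal of $R$. We fix forms $\bg=g_1,\ldots,g_c$ in $I$ of degrees $e_1+1,\ldots,e_c+1$, numbered so that $1\le e_1\le\cdots\le e_c$. For $\tau\subset\{1,\ldots,c\}$ we set $e(\tau)=\sum_{i\in\tau}e_i$. The \emph{Tate complex} of $\bg$ is the differential graded (dg) algebra
\[
F=(\Omega\otimes R)\langle T_1,\ldots,T_c\mid \partial T_i=z(g_i)\rangle,
\]
where the $T_i$ are divided power variables of homological degree $2$. It is a complex of free $R$-modules with $\partial F\subset\mm F$ and $H_0(F)=K$. The generating function of its ranks is $(1+t)^n/(1-t^2)^c$.

Let $E=S\langle\epsilon_1,\ldots,\epsilon_c\mid\partial\epsilon_i=g_i\rangle$ be the Koszul complex on $\bg$, and let $J$ be the kernel of $E\to R$. Put $\eta_i=z(g_i)-\epsilon_i$ and
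\[
X=(\Omega\otimes_SE)\langle T_1,\ldots,T_c\mid\partial T_i=\eta_i\rangle .
\]
This is a semifree dg $E$-module, and $F=X/JX$. We give $x_r$ \emph{weight} $1$, give $\epsilon_i$ weight $e_i$, and give $dx_r$ and $T_i$ weight $0$. Then $\eta_i$ has weight $e_i$, and the differential of $E$ raises weights by exactly one. The weight of an element of $F$ is the degree of its coefficients.

The monomials in the $x_r$, $dx_r$, $\eta_i$ and the divided powers of the $T_i$ form a $K$-basis of $X$. Let $\pi$ be the projection onto $K\cdot1$ in this basis.

\begin{Lemma}\label{homotopy}
There is a $K$-linear map $h\colon X\to X$ with $\partial h+h\partial=\id-\pi$ and the following properties.
\begin{enumerate}
\item[(i)] If a monomial $m$ involves some $x_r$ or $dx_r$, then $h(m)$ is zero or has weight one less than $m$.
\item[(ii)] If $m=\eta_\tau T^{(\alpha)}$, where $\eta_\tau=\prod_{i\in\tau}\eta_i$, then $h(m)$ is zero or has weight $e(\tau)-\min_{i\in\tau}e_i$.
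\end{enumerate}
\end{Lemma}

\begin{proof}
The complex $X$ is the tensor product over $K$ of the complexes
\[
K[x_1]\langle dx_1\rangle,\ \ldots,\ K[x_n]\langle dx_n\rangle,\quad K\langle\eta_1,T_1\rangle,\ \ldots,\ K\langle\eta_c,T_c\rangle .
\]
On these factors define $h(x_r^{k+1})=x_r^kdx_r$ and $h(\eta_iT_i^{(k)})=T_i^{(k+1)}$ for $k\geq0$, and let $h$ vanish on the other monomials. Then $\partial h+h\partial=\id-\pi$ on each factor. If $h'$ and $h''$ satisfy this equation on two complexes, then $h'\otimes\id+\pi\otimes h''$ satisfies it on their tensor product.

Taking the factors in the order displayed, we obtain a map $h$ which acts on the first factor of a monomial that is different from $1$. This gives (i). In (ii), if $h(m)\neq0$, then $h$ removes $\eta_i$ for the smallest $i\in\tau$, and for this index $e_i$ is minimal.
\end{proof}

On $\nn\subset X$ the map $h$ is $f\mapsto z(f)$, so it extends the operators $d^r$.

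\begin{Theorem}\label{cycles}
Let $w\geq1$ be an integer such that $H(J)$ vanishes in all weights less than $w$. Let $\nu$ be the least of the numbers
\[
w-1\qquad\text{and}\qquad e(\tau)-\min_{i\in\tau}e_i\quad\text{for the subsets $\tau$ with } e(\tau)\geq w.
\]
Then every class in $H_{\geq1}(F)$ is represented by a cycle in $\mm^\nu F$.
\end{Theorem}

\begin{proof}
Write $J^k$ for the part of $J$ of weight $k$, and choose a graded complement $L$ of $\partial J^{w-1}$ in $J^w$. Then $J'=L\oplus\bigoplus_{k>w}J^k$ is a dg $E$-submodule of $J$, because the part of $E$ of weight zero is $K$. By the choice of $w$, the complex $J/J'$ is exact. Since $X$ is semifree over $E$, the complex $JX/J'X$ is exact too.

Let $u\in F$ be a cycle of positive homological degree, and lift it to $\tilde u\in X$. Then $\partial\tilde u$ is a cycle of $JX$. After changing $\tilde u$ by an element of $JX$, we may assume that $v=\partial\tilde u$ lies in $J'X$. All monomials of $v$ then have weight at least $w$. In particular $\pi(v)=0$, and so $v=\partial h(v)$.

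The element $\tilde u-h(v)$ is a cycle of $X$ of positive degree, hence a boundary by Lemma~\ref{homotopy}. Therefore the image of $h(v)$ in $F$ is a cycle homologous to $u$. By (i) and (ii) of the lemma, all its components have weight at least $\nu$.
\end{proof}

\section{A rationality criterion and a formula}

For an augmented dg $K$-algebra $A$ we put $P^A_K(t)=\sum_i\dim_K\Tor_i^A(K,K)t^i$, where $i$ is the total degree. This series is invariant under quasi-isomorphisms. For a graded vector space $Z$ we write $Z(t)$ for its Hilbert series.

\begin{Lemma}\label{sub}
Let $A\subset F$ be a dg $K$-subalgebra with $A_0=K$ and $A_{\geq1}\subset\mm F$, and suppose that the inclusion is a quasi-isomorphism. Then
\[
P^R_K(t)=\frac{(1+t)^n}{(1-t^2)^c}\,P^A_K(t).
\]
\end{Lemma}

\begin{proof}
Let $G$ be a minimal semifree resolution of $K$ over $A$, so that $\partial G\subset A_{\geq1}G$. The map $G\to F\otimes_AG$ is a quasi-isomorphism. Hence $F\otimes_AG$ is a free resolution of $K$ over $R$. It is minimal, because $\partial F$ and $A_{\geq1}$ lie in $\mm F$. Now count ranks.
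\end{proof}

We use the following theorem of Avramov \cite{Av}. Suppose that, for some $s$, the dg algebra generated by the variables of degree at most $s$ in the acyclic closure of $K$ over a local ring admits a trivial Massey operation. Then the ring is good. Such rings are called generalized Golod.

\begin{Theorem}\label{criterion}
Let $R$ be Artinian, let $\bg$ be a minimal system of generators of $I$, and let $\nu$ be as in Theorem~\ref{cycles}. If $\mm^{2\nu}=0$, then $R$ is good, and
\[
P^R_K(t)=\frac{(1+t)^n}{(1-t^2)^c\bigl(1-t\sum_{i\geq1}\dim_KH_i(F)\,t^i\bigr)} .
\]
\end{Theorem}

\begin{proof}
The classes of the $z(g_i)$ form a basis of $H_1(\Omega\otimes R)$. So $F$ is the part of the acyclic closure generated in degrees one and two. By Theorem~\ref{cycles}, there is a graded space of cycles $Z\subset\mm^\nu F$ mapping isomorphically onto $H_{\geq1}(F)$. We have $Z\cdot Z=0$. Hence these representatives, together with zero for all higher terms, form a trivial Massey operation, and Avramov's theorem applies. The formula is Lemma~\ref{sub} for $A=K\oplus Z$.
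\end{proof}

We now allow one layer of nonzero products. Let $H=K\oplus V\oplus D$ be a graded algebra with zero differential, finite-dimensional in each degree. We assume that $V$ lies in degree one and $D$ in positive degrees, that $V\cdot V\subset D$, and that $D$ annihilates $V\oplus D$ on both sides. Let $v_1,\ldots,v_r$ be a basis of $V$, with dual basis $w_1,\ldots,w_r$. Put
\begin{equation}\label{defU}
U=K\langle w_1,\ldots,w_r\rangle\Big/\Bigl(\sum_{i,j}\delta(v_iv_j)\,w_iw_j\ :\ \delta\in D_2^*\Bigr),
\end{equation}
graded by word length. The next lemma is a version of L\"ofwall's formula \cite{Lo}.

\begin{Lemma}\label{lofwall}
One has
\[
\frac1{P^H_K(t)}=\frac{1+t}{t\,U(t^2)}-\frac1t+rt-tD(t).
\]
\end{Lemma}

\begin{proof}
Let $U^*$ be the graded dual of $U$, with $U_k^*$ placed in degree $2k$ and with the right action $(\xi w)(y)=\xi(wy)$. On $G=H\otimes U^*$ define
\[
\partial(y\otimes\xi)=(-1)^{|y|}\sum_iyv_i\otimes\xi w_i .
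\]
The relations of $U$ give $\partial^2=0$, so $G$ is a semifree dg $H$-module. As a complex it is the direct sum of $K$ and the complexes
\[
0\to U_k^*\to V\otimes U_{k-1}^*\to D\otimes U_{k-2}^*\to0,\qquad k\geq1.
\]
These are exact at the first two places, because the sequence
\[
D_2^*\otimes U_{k-2}\to V^*\otimes U_{k-1}\to U_k\to0
\]
is exact by (\ref{defU}).

Let $Z$ be a graded complement of the boundaries in $D\otimes U^*$. Those boundaries have dimension $r\dim U_{k-1}-\dim U_k$ in degree $2k-2$. Thus
\[
Z(t)=(D(t)-r)\,U(t^2)+\frac{U(t^2)-1}{t^2}.
\]
The space $Z$ is a dg submodule of $G$ and a direct sum of shifts of $K$, and $G/Z\to K$ is a quasi-isomorphism. The map $\Tor^H(K,Z)\to\Tor^H(K,G)=U^*$ factors through $K\otimes_HZ\to K\otimes_HG$, which is zero. So the long exact sequence of Tor gives
\[
P^H_K(t)=U(t^2)+tZ(t)P^H_K(t).
\]
Inserting the value of $Z(t)$ yields the assertion.
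\end{proof}

\begin{Theorem}\label{formula}
Let $\bg$ be a regular sequence of quadrics and $Q=S/(\bg)$. Let $R=Q/(f_1,\ldots,f_r)$, where the $f_i$ are linearly independent forms of degree $d\geq3$ without linear syzygies over $Q$. Assume that $\mm^{2d-1}=0$. Let $v_i$ be the class of $z(f_i)$ in $H_1(F)$, and define $U$ by $(\ref{defU})$, using the products $v_iv_j\in H_2(F)$. Then
\[
\frac{P^Q_K(t)}{P^R_K(t)}=1-t\bigl(P^Q_R(t)-1\bigr)+\frac{1+t}{t}\Bigl(\frac1{U(t^2)}-1+rt^2\Bigr).
\]
\end{Theorem}

\begin{proof}
By Tate \cite{Ta}, the Tate complex of $\bg$ over $Q$ is the minimal free resolution of $K$. Hence $H=H(F)=\Tor^Q(K,R)$ and $P^Q_K(t)=(1+t)^n/(1-t^2)^c$. As all $e_i$ equal $1$, the differential of $F$ raises weights by exactly one, and $\Tor_i^Q(K,R)_j$ has weight $j-i$.

Since there are no linear syzygies, we have $H=K\oplus V\oplus D$, where $V$ has basis $v_1,\ldots,v_r$ and weight $d-1$, and $D$ is the part of weight at least $d$. Elements of $F$ of weight at least $2d-1$ vanish. So $H$ satisfies the hypotheses of Lemma~\ref{lofwall}, with $D(t)=P^Q_R(t)-1-rt$.

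Let $\tilde V$ be the span of the $z(f_i)$, and let $\tilde D$ be a space spanned by homogeneous cycles that maps isomorphically onto $D$. Let $B\subset F_2$ be the space of boundaries of weight $2d-2$. Choose a subspace $C\subset F_3$ of weight $2d-3$ which $\partial$ maps isomorphically onto $B$, and put
\[
A=K\oplus\tilde V\oplus\tilde D\oplus B\oplus C .
\]
The last three summands have weight at least $d$, so they annihilate $A_{\geq1}$. Moreover $\tilde V\cdot\tilde V\subset\tilde D\oplus B$. Therefore $A$ is a dg subalgebra as in Lemma~\ref{sub}, and $B\oplus C$ is an exact dg ideal of $A$ with quotient $H$. It follows that $P^R_K(t)=P^Q_K(t)P^H_K(t)$, and Lemma~\ref{lofwall} gives the formula.
\end{proof}

\section{Applications}

We first treat deviation two. Let $n=4$, let $q=x_1x_4-x_2x_3$, and put
\begin{gather*}
f_1=x_1^3,\qquad f_2=x_2^2(x_1+x_2),\qquad f_3=x_3^2(x_3+x_4),\qquad f_4=x_4^3,\\
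f_5=x_1^2(x_1+x_2)+x_4^2(x_3+x_4).
\end{gather*}

\begin{Theorem}\label{main}
Let $K$ be any field. The ring $R=S/(q,f_1,\ldots,f_5)$ is Artinian of deviation two, and
\[
P^R_K(t)=\frac{t(1+t)^3}{(1-t^2)(1-2t^2)^2\prod_{k\geq1}(1-t^{2k})-1+t+5t^2-5t^3-16t^4-8t^5}.
\]
This series is transcendental over $\mathbb Q(t)$.
\end{Theorem}

The proof needs three lemmas. We take $\bg=q$ and $Q=S/(q)$. Let $B=K[a,b]$ and $C=K[u,v]$. We identify $Q$ with the Segre product $\bigoplus_jB_j\otimes C_j$ by
\[
x_1=au,\qquad x_2=bu,\qquad x_3=av,\qquad x_4=bv .
\]
With $p=a+b$ we then have $f_i=\varphi_iu^3+\psi_iv^3$, where
\[
\mu=\begin{pmatrix}\varphi_1&\cdots&\varphi_5\\ \psi_1&\cdots&\psi_5\end{pmatrix}
=\begin{pmatrix}a^3&b^2p&0&0&a^2p\\ 0&0&a^2p&b^3&b^2p\end{pmatrix}.
\]

\begin{Lemma}\label{resolution}
The $f_i$ are linearly independent in $Q$ and have no linear syzygies over $Q$. Moreover $\mm^5=0$, $\dim_K\Tor_2^Q(K,R)_6=7$, and
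\[
P^Q_R(t)=1+5t+16t^2+\frac{24t^3}{1-t}.
\]
\end{Lemma}

\begin{proof}
We claim that $\mu\colon B(-3)^5\to B^2$ is bijective in degree $4$. Both sides have dimension $10$ there, so it suffices to prove surjectivity.

The first and fourth columns give $(a^4,0)$, $(a^3b,0)$, $(0,ab^3)$ and $(0,b^4)$. Modulo these, the multiples of the fifth column by $a$ and $b$ are $(0,a^2b^2)$ and $(a^2b^2,0)$. The second column now gives $(ab^3,0)$ and $(b^4,0)$, and the third gives $(0,a^3b)$ and $(0,a^4)$. This proves the claim.

Thus $\mu$ is injective in degrees at most $4$ and surjective in degrees at least $4$. Its kernel is a free $B$-module, of dimension $3(j-4)$ in each degree $j\geq4$. Hence the kernel is $B(-5)^3$.

For integers $k,l$ consider the graded $Q$-module $M(k,l)=\bigoplus_jB_{j-k}\otimes C_{j-l}$. The map $Q(-3)^5\to Q$ given by the $f_i$ is the composite
\[
Q(-3)^5\xrightarrow{\ \mu\ }M(0,3)^2\xrightarrow{\ (u^3,\,v^3)\ }Q .
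\]
The first map has kernel $M(5,3)^3$ and is onto in degrees at least $4$. The second has kernel $M(0,6)$ and is onto in degrees at least $5$. So $\mm^5=0$, and the module $Y$ of syzygies of the $f_i$ fits into an exact sequence
\begin{equation}\label{syz}
0\to M(5,3)^3\to Y\to M(0,6)\to0 .
\end{equation}
In particular $Y$ vanishes in degrees at most $4$, which proves the first assertion.

Suppose that $l-k=m\geq1$. The linear resolution of the ideal $(a,b)^m$ of $B$ gives an exact sequence
\[
0\to M(l+1,l)^m\to Q(-l)^{m+1}\to M(k,l)\to0 .
\]
There is a symmetric sequence when $k-l=m$. By iteration, $M(k,l)$ has a linear resolution over $Q$ which starts in degree $\max\{k,l\}$ and has Betti numbers $m+1,2m,2m,\ldots$.

So the outer terms of (\ref{syz}) have linear resolutions starting in degrees $5$ and $6$, with Betti numbers $9,12,12,\ldots$ and $7,12,12,\ldots$. The connecting maps in Tor vanish for degree reasons, and the remaining assertions follow.
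\end{proof}

Let $\Delta_{ij}=\varphi_i\psi_j-\varphi_j\psi_i$ be the minors of $\mu$, and let $v_i$ be the class of $z(f_i)$ in $H_1(F)$.

\begin{Lemma}\label{products}
The products $v_iv_j\in H_2(F)$ satisfy the same linear relations as the $\Delta_{ij}$. The algebra $U$ of Theorem~\ref{formula} is generated by $w_1,\ldots,w_5$ subject to the commutator relations
\begin{equation}\label{lie}
\begin{gathered}
[w_1,w_3]=[w_1,w_4]=[w_2,w_4]=[w_2,w_5]=[w_3,w_5]=0,\\
[w_2,w_3]=[w_4,w_5]=-[w_1,w_5].
\end{gathered}
\end{equation}
\end{Lemma}

\begin{proof}
We have $\Delta_{12}=\Delta_{34}=0$, $\Delta_{14}=a^3b^3$, and
\begin{gather*}
\Delta_{13}=a^5p,\qquad \Delta_{35}=-a^4p^2,\qquad \Delta_{15}=a^3b^2p,\\
\Delta_{45}=-a^2b^3p,\qquad \Delta_{25}=b^4p^2,\qquad \Delta_{24}=b^5p .
\end{gather*}
The six displayed minors form a basis of $pB_5$. Together with $\Delta_{14}$ they form a basis of $B_6$. The last minor is
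\[
\Delta_{23}=a^2b^2p^2=\Delta_{15}-\Delta_{45}.
\]

Let $\Lambda$ be the Koszul complex on $u,v$ of the ring $K[a,b,u,v]/(u^3,v^3)$, with exterior generators $du,dv$. The Segre map induces a homomorphism from $R$ to this ring. Extend it to a map of dg algebras $\Phi\colon\Omega\otimes R\to\Lambda$ by
\[
dx_1\mapsto a\,du,\qquad dx_2\mapsto b\,du,\qquad dx_3\mapsto a\,dv,\qquad dx_4\mapsto b\,dv .
\]
The cycle $z(q)=x_4dx_1-x_3dx_2$ is sent to zero. Hence $\Phi$ extends to $F$, by sending all positive divided powers of the variable $T_1$ to zero.

In $S$ we have $f_i=\varphi_i(x_1,x_2)+\psi_i(x_3,x_4)$. The operators $d^1,d^2$ see only the first summand, and $d^3,d^4$ only the second. It follows that
\[
\Phi(z(f_i))=\varphi_iu^2du+\psi_iv^2dv,\qquad
\Phi\bigl(z(f_i)z(f_j)\bigr)=\Delta_{ij}\,u^2v^2\,du\,dv .
\]
Now $H_2(\Lambda)=B\,u^2v^2\,du\,dv$ is a free $B$-module. So $\Phi$ induces a map $\Tor_2^Q(K,R)_6\to B_6$ that sends $v_iv_j$ to $\Delta_{ij}$. It is onto, since the minors span $B_6$. By Lemma~\ref{resolution} both spaces have dimension $7$, so it is an isomorphism.

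The relations of $U$ are therefore $\sum_{i<j}\delta(\Delta_{ij})[w_i,w_j]$ with $\delta\in B_6^*$. Letting $\delta$ run through the dual of the above basis of $B_6$ gives (\ref{lie}).
\end{proof}

The following computation is known, see \cite{LR} and \cite[Section~4]{Ro1}. We include a proof that is valid in all characteristics.

\begin{Lemma}\label{series}
The Hilbert series of $U$ is $U(t)=(1-2t)^{-2}\prod_{k\geq1}(1-t^k)^{-1}$.
\end{Lemma}

\begin{proof}
The algebra $U$ is the enveloping algebra of the Lie algebra $L$ presented by (\ref{lie}). Put $m_k=(\ad w_4)^k(w_5)$ for $k\geq0$; this element has degree $k+1$. Since $w_1+w_4$ commutes with $w_4$ and $w_5$, it commutes with all $m_k$. Thus
\[
-[w_1,m_k]=[w_4,m_k]=m_{k+1}.
\]

The element $w_2$ commutes with $w_4$ and $w_5$, and $w_3$ commutes with $w_1$ and $w_5$. So both commute with all $m_k$, and then so does $m_1=[w_2,w_3]$. Applying $\ad w_4$ repeatedly shows that $[m_j,m_k]=0$ for all $j\geq1$ and $k\geq0$. Hence the $m_k$ span an ideal $N$, namely the ideal generated by $w_5$. The enveloping algebra of $L/N$ is $K\langle w_1,w_2\rangle\otimes K\langle w_3,w_4\rangle$.

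The $3\times3$ matrices over $K[y]$
\[
w_1=-yE_{11},\quad w_2=yE_{12},\quad w_3=yE_{23},\quad w_4=-yE_{33},\quad w_5=yE_{13}
\]
satisfy (\ref{lie}). In this representation $m_k$ becomes $y^{k+1}E_{13}\neq0$. So $N$ has dimension one in each positive degree, and the Poincar\'e--Birkhoff--Witt theorem gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Lemma~\ref{resolution}, the ring $R$ is Artinian, its ideal has six minimal generators, and Theorem~\ref{formula} applies with $d=3$ and $r=5$. By Lemmas~\ref{products} and~\ref{series},
\[
\Theta:=\frac1{U(t^2)}=(1-2t^2)^2\prod_{k\geq1}(1-t^{2k}).
\]
Since $P^Q_K(t)=(1+t)^3/(1-t)$, we obtain
\[
\frac{(1+t)^3}{(1-t)P^R_K(t)}=1-5t^2-16t^3-\frac{24t^4}{1-t}+\frac{1+t}{t}\,(\Theta-1+5t^2).
\]
Multiplying by $t(1-t)$ gives the stated formula.

If $P^R_K(t)$ were algebraic, then $\prod_{k\geq1}(1-t^{2k})$ would be algebraic. For $0<t<1$ this product is positive and is at most $m!\,(1-t^2)^m$ for every $m$. So it tends to zero faster than every power of $1-t$ as $t\to1$. A nonzero algebraic function cannot do this, because it has a Puiseux expansion at $t=1$.
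\end{proof}

\begin{Corollary}
For every field $K$ and every $n\geq4$ there is an Artinian standard graded $K$-algebra of embedding dimension $n$, with $n+2$ minimal relations, whose Poincar\'e series is transcendental.
\end{Corollary}

\begin{proof}
Adjoin variables $x_5,\ldots,x_n$ with $x_i^2=0$ to the ring of Theorem~\ref{main}. This multiplies the Poincar\'e series by $(1-t)^{4-n}$.
\end{proof}

We turn to deviation one. The socle degree of an Artinian graded ring $R$ is the largest $s$ with $R_s\neq0$.

\begin{Theorem}\label{aci}
Let $R=S/I$ be Artinian of socle degree $s$, where $I$ is minimally generated by $n+1$ forms of degrees $e_1+1\leq\cdots\leq e_{n+1}+1$. Put $e=e_1+\cdots+e_{n+1}$. Then $R$ is good if one of the following conditions holds:
\begin{enumerate}
\item[(i)] $3s<2(e_1+\cdots+e_n)$;
\item[(ii)] $2s\leq e$, $2e_{n+1}<e$, and at most one of the $e_i$ equals $e/4$.
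\end{enumerate}
\end{Theorem}

\begin{proof}
All rings of codepth at most three are good \cite{AKM}, so we may assume that $n\geq4$. Let $\bg$ be the given generators. Since $I$ has grade $n$, the only homology of $J$ is
\[
H_1(E)\cong\Ext^n_S(R,S)(-e-n-1)\cong\Hom_K(R,K)(-e-1),
\]
see \cite[Section~1.6]{BH}. This module starts in internal degree $e+1-s$, that is, in weight $e-s$. So Theorem~\ref{cycles} applies with $w=e-s$. By Theorem~\ref{criterion} it suffices to show that $2\nu>s$.

In case (i) we have $\nu\geq w-e_{n+1}=e_1+\cdots+e_n-s$, and hence $2\nu>s$.

In case (ii) we have $w\geq e/2\geq s$. Also $w\geq3$, because $e\geq5$. Hence $2(w-1)>s$. Now let $\tau$ be a subset with $e(\tau)\geq w$. It has at least two elements, since $e_{n+1}<e/2$. Therefore
\[
2\Bigl(e(\tau)-\min_{i\in\tau}e_i\Bigr)\geq e(\tau)\geq w\geq s .
\]
Equality throughout would force $\tau=\{i,j\}$ with $e_i=e_j$ and $e_i+e_j=w=s=e/2$. This is excluded by the hypothesis.
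\end{proof}

\begin{Corollary}\label{general}
Let $K$ have characteristic zero, and let $R$ be defined by $n+1$ general forms of degrees $e_i+1\geq2$ in $n$ variables. Put $e=\sum e_i$. If at most one of the $e_i$ equals $e/4$, or if all the degrees are equal, then $R$ is good.
\end{Corollary}

\begin{proof}
Number the forms by increasing degree. We may assume that $n\geq4$ and that $R$ is not a complete intersection. Then $2e_{n+1}<e$, since otherwise the last form would lie in the ideal of the others. If all degrees are equal, then $e_i=e/(n+1)\neq e/4$. So it remains to check that $2s\leq e$.

By Stanley's theorem \cite{St}, multiplication by any power of $x_1+\cdots+x_n$ has maximal rank in each degree on $A=S/(x_1^{e_1+1},\ldots,x_n^{e_n+1})$. The Hilbert function of $A$ is symmetric and unimodal, with socle degree $e-e_{n+1}$. Hence the quotient of $A$ by $(x_1+\cdots+x_n)^{e_{n+1}+1}$ vanishes in all degrees greater than $e/2$. By semicontinuity the same holds for general forms, and Theorem~\ref{aci}(ii) applies.
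\end{proof}

\begin{Remark}\label{why}
Let $\bg$ be a minimal system of generators of $I$, and consider the algebra map
\[
\textstyle\bigwedge(I/\nn I)=H(\Omega\otimes E)\longrightarrow H(\Omega\otimes R).
\]
If $R$ has deviation one, its kernel has square zero. Indeed, $E$ is then quasi-isomorphic to $E'=E/(E_{\geq2}+\partial E_2)$. The ideal $H_1(E)$ of $E'$ has square zero, and $E'/H_1(E)$ is quasi-isomorphic to $R$. So every class in the kernel is represented in $\Omega\otimes H_1(E)$.

In the ring of Theorem~\ref{main} the kernel contains $f_1\wedge f_2$ and $f_3\wedge f_4$, because $(x_1,x_2)^4$ and $(x_3,x_4)^4$ vanish in $R$. The product of these two elements is not zero. Thus the relations among the $v_iv_j$ used above cannot hold in the Koszul homology of an almost complete intersection.
\end{Remark}

\end{document}
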